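# Persistence of long memory moving averages with non-Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact logarithmic asymptotics of the probability that a long memory moving average stays above a fixed level on a large cube of $\mathbb Z^d$. The coefficients may change sign, and the noise may have any law with an exponential moment. If the coefficients are nonnegative, the left tail of the noise only needs a finite second moment. The answer is a variational formula. It shows that the known Gaussian rate is not universal: bounded noise changes its logarithmic factor, and a power-like left tail changes its exponent. In these cases we also find the limiting shape of the conditioned field.

*AMS subject classification:* 60F10, 60G10, 60G60.
*Keywords:* persistence, large deviations, moving average, long memory, entropic repulsion.

## 1. Introduction

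We study the moving average field
$$X_x=\sum_{y\in\mathbb Z^d}a_{x-y}Z_y,\qquad x\in\mathbb Z^d,\tag{1.1}$$
where $d\ge1$ and the $Z_y$ are independent copies of a random variable $Z$ with
$$EZ=0,\qquad EZ^2=1.\tag{1.2}$$
The coefficients decay like $|y|^{-\alpha}$ with $d/2<\alpha<d$. They are square summable but not absolutely summable, so the field has long memory. For $d=1$ this includes the long memory FARIMA processes. Fix $\ell\in\mathbb R$ and let $\Lambda_n=\{1,\dots,n\}^d$. We ask for the probability of the persistence event
$$A_n=\{X_x\ge\ell\text{ for all }x\in\Lambda_n\}.\tag{1.3}$$

For Gaussian processes with slowly decaying correlations the question goes back to Newell and Rosenblatt (1962), whose bounds on $-\log P(A_n)$ differ by a logarithmic factor. Dembo and Mukherjee (2017) found the correct order. The constant was found for the lattice free field by Bolthausen, Deuschel and Zeitouni (1995), and for a very general class of Gaussian fields by Feldheim, Feldheim and Muirhead (2026). In our notation, the Gaussian rate is a constant times $n^{2\alpha-d}\log n$.

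Much less is known without the Gaussian assumption. Aurzada, Mukherjee and Zeitouni (2021) treat moving averages of finite order, and Deuschel and Giacomin (2000) give bounds for convex gradient fields. For long memory linear series, simulations of return times suggest a stretched exponential law with the exponent of the correlations; see Altmann and Kantz (2005). We know of no proof that identifies even the exponent for (1.1) with non-Gaussian noise.

In this paper we determine $-\log P(A_n)$ up to a factor $1+o(1)$, with no smoothness assumption on the noise law and no regularity assumption on its tails. For example, $-\log P(A_n)$ is asymptotic to an identified constant times
$$n^{2\alpha-d}(\log n)^{2-2\alpha/d}$$
if the noise is bounded. If the coefficients are nonnegative and the noise has a light right tail and a power-like left tail of index $\gamma>2$, the rate becomes
$$n^{2\alpha-d+4(d-\alpha)/(\gamma+2)}.$$

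Section 2 gives the assumptions and the theorems, followed by the lemmas from which the theorems are deduced. The standard inequalities used along the way are stated in Section 3.

## 2. The assumptions and the main results

We write $|\cdot|$ for the maximum norm, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^d)$. Let $D=(0,1]^d$. Positive constants $c,C$ may change from line to line and do not depend on $n$.

The coefficients are assumed to satisfy
$$a_y=K(y)+o(|y|^{-\alpha}),\quad |y|\to\infty,\qquad d/2<\alpha<d,\tag{2.1}$$
where $K$ is continuous on $\mathbb R^d\setminus\{0\}$, positively homogeneous of degree $-\alpha$, and not identically zero.

Put $Z^*=\max(Z,0)$ if all the $a_y$ are nonnegative, and $Z^*=|Z|$ otherwise. We assume that
$$E\exp\{c_0(Z^*)^p\}<\infty\quad\text{for some }c_0>0,\tag{2.2}$$
where either

- (i) $p=1$, or
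- (ii) $2-d/\alpha<p<1$ and all moments of $Z$ are finite.

**Remark 1.** The number $2-d/\alpha$ cannot be lowered. Suppose that all $a_y\ge0$, all moments of $Z$ are finite, and $P(Z>z)\ge e^{-z^p}$ for large $z$, with $p<2-d/\alpha$. There is a site $y_n$ with $a_{x-y_n}\ge cn^{-\alpha}$ for all $x\in\Lambda_n$. For any $\eta>0$, the other sites contribute at least $-n^\eta$ everywhere on $\Lambda_n$ with probability tending to one. Requiring $Z_{y_n}>n^{\alpha+2\eta}$ gives $-\log P(A_n)\le n^{\alpha p+o(1)}=o(n^{2\alpha-d})$, so the conclusion of Theorem 2.1 below fails.

The answer involves two objects. The first is the operator
$$\mathcal Kg(u)=\int_{\mathbb R^d}K(u-z)g(z)\,dz.\tag{2.3}$$
It is compact from $L^2(\mathbb R^d)$ to $L^2(D)$, because the part of the kernel with $|u-z|>r$ is Hilbert–Schmidt and the rest has norm $O(r^{d-\alpha})$. If $g$ is bounded with compact support, then $\mathcal Kg$ is continuous. Since $K$ has a strict sign on some open cone, there is $g_0\in C_c(\mathbb R^d)$ with $\mathcal Kg_0\ge1$ on $D$.

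The second object is the rate, per unit volume, at which the unconditioned field falls below $-h$:
$$\Theta(h)=m(h)^{-d},\qquad m(h)=\max\big\{m\ge0:\ P(X_x\ge-h\text{ for all }x\in\Lambda_m)\ge e^{-1}\big\}.\tag{2.4}$$
The field is ergodic, and $X_0$ is unbounded below because $\sum|a_y|=\infty$. Hence $m(h)<\infty$, and $\Theta:\mathbb R\to(0,\infty]$ is nonincreasing. Define
$$V_n=\inf_{g\in L^2(\mathbb R^d)}\Big\{\frac12n^{2\alpha-d}\|g\|^2+n^d\int_D\Theta(\mathcal Kg(u))\,du\Big\}.\tag{2.5}$$

**Theorem 2.1.** *Assume (1.2), (2.1) and (2.2). For every $\ell\in\mathbb R$,*
$$-\log P(A_n)\sim V_n,\qquad n\to\infty.\tag{2.6}$$
*Moreover $V_n/n^{2\alpha-d}\to\infty$, and $V_n=n^{2\alpha-d+o(1)}$ if all moments of $Z$ are finite.*

For regular tails the formula simplifies. For a nonincreasing $\theta:\mathbb R\to[0,\infty]$ set
$$F_\theta(g)=\frac12\|g\|^2+\int_D\theta(\mathcal Kg(u))\,du,\qquad J(\theta)=\inf_gF_\theta(g).\tag{2.7}$$

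**Theorem 2.2.** *In addition to the assumptions of Theorem 2.1, suppose that one of the following holds.*

*(a) All moments of $Z$ are finite, and $-\log P(X_0<-h)$ is regularly varying with index $\beta>0$. In this case choose $h_n$ with $-\log P(X_0<-h_n)\sim2(d-\alpha)\log n$. Let $\theta=\infty$ on $(-\infty,1)$ and $\theta=0$ on $[1,\infty)$.*

*(b) All $a_y\ge0$, and $P(Z<-z)\sim c_1z^{-\gamma}$ with $c_1>0$, $\gamma>2$. In this case put $\bar a=\max_ya_y$ and $h_n=(c_1\bar a^\gamma n^{2(d-\alpha)})^{1/(\gamma+2)}$. Let $\theta(t)=t^{-\gamma}$ for $t>0$ and $\theta(t)=\infty$ for $t\le0$.*

*Then $0<J(\theta)<\infty$, the functional $F_\theta$ has a unique minimizer $g_*$, and*
$$-\log P(A_n)\sim J(\theta)\,n^{2\alpha-d}h_n^2.\tag{2.8}$$
*Furthermore, conditionally on $A_n$,*
$$\int_D\big|h_n^{-1}X_{\lceil nu\rceil}-\mathcal Kg_*(u)\big|\,du\to0\quad\text{in probability}.\tag{2.9}$$

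**Remark 2.** In case (a), $2J(\theta)$ is the capacity
$$\mathrm{cap}=\inf\{\|g\|^2:\ \mathcal Kg\ge1\text{ a.e. on }D\}.$$
The height $h_n$ can be computed from $\varphi(s)=\log Ee^{sZ}$.

If $Z$ is bounded, then $\varphi(s)\le C\min(s^2,|s|)$. Dominated convergence gives $\sum_y\varphi(-ta_y)\sim I_Zt^{d/\alpha}$, where $I_Z=\int\varphi(-K(z))\,dz$. By (3.6), case (a) applies with
$$h_n=(d/\alpha)\,I_Z^{\alpha/d}\,(2\alpha\log n)^{1-\alpha/d}.$$

Suppose instead that $-\log P(\pm Z>z)\sim\lambda z^\beta$ with $1<\beta<d/(d-\alpha)$, and let $\beta'=\beta/(\beta-1)$. The terms of $\sum_y\varphi(-ta_y)$ with $t|a_y|\le C$ contribute $O(t^{d/\alpha})=o(t^{\beta'})$. Using (3.6) in both directions gives
$$h_n=\|a\|_{\ell^{\beta'}}\big(2(d-\alpha)\lambda^{-1}\log n\big)^{1/\beta}.$$
The choice $\beta=2$, $\lambda=1/2$ recovers the Gaussian rate.

Finally, let $d=1$, $a_j=0$ for $j<0$, and $a_j\sim j^{-\alpha}$. Consider the measure
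$$\mu(du)=\frac{(u(1-u))^{\alpha-1}}{\Gamma(1-\alpha)^2\Gamma(2\alpha-1)}\,du\quad\text{on }D.$$
By (3.7), $g(z)=\int K(u-z)\,\mu(du)$ satisfies $\mathcal Kg=1$ on $D$ and $\|g\|^2=\mu(D)$. Every competitor $g'$ has $\langle g,g'\rangle\ge\mu(D)$, so $\mathrm{cap}=\mu(D)$. For bounded noise we obtain
$$-\log P(A_n)\sim\frac{\Gamma(\alpha)^2\big(\int_0^\infty\varphi(-z^{-\alpha})\,dz\big)^{2\alpha}}{2\alpha^2\,\Gamma(1-\alpha)^2\,\Gamma(2\alpha)\,\Gamma(2\alpha-1)}\;n^{2\alpha-1}(2\alpha\log n)^{2-2\alpha}.$$

The first term in (2.5) is the cost of lifting the field, and the second is the cost of suppressing its local dips. This picture, and the division of the field into a local and a global part, come from the Gaussian theory; see Bolthausen, Deuschel and Zeitouni (1995), Sznitman (2015), and Feldheim, Feldheim and Muirhead (2026). We produce the lift by small exponential tilts of the individual noise variables, a device used for partial sums by Chakrabarty and Samorodnitsky (2023).

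The main point is that such tilts leave the rate of the dips unchanged (Lemma 2), so the two costs add. In the lower bound, a multiscale application of the Lovász local lemma takes the place of correlation inequalities.

Our first lemma concerns the variational problem. Call $\theta:\mathbb R\to[0,\infty]$ a *wall* if it is nonincreasing, right continuous, and infinite on $(-\infty,0)$. Continuity always refers to the topology of $[0,\infty]$.

**Lemma 1.** *Let $\theta$ be a wall.*

*(a) If $J(\theta)<\infty$ and $\eta>0$, there are $g\in C_c(\mathbb R^d)$ and $\delta\in(0,\eta)$ such that $\theta(\mathcal Kg-5\delta)$ is bounded on $D$ and*
$$\frac12\|g\|^2+\int_D\theta(\mathcal Kg-5\delta)\le J(\theta)+\eta.$$

*(b) Let nonincreasing functions $\theta_j\ge0$ converge to $\theta$ at its continuity points. If $F_{\theta_j}(g_j)$ is bounded, then $\mathcal Kg_j\to\mathcal Kg$ in $L^2(D)$ along a subsequence, for some $g$ with $F_\theta(g)\le\liminf F_{\theta_j}(g_j)$. Also, $J(\theta_j)\to J(\theta)$.*

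*Proof.* (a) Take $f$ with $F_\theta(f)<J(\theta)+\eta/2$, and let $t_0=\inf\{t:\theta(t)<\infty\}$. Then $\mathcal Kf\ge t_0$ a.e. on $D$. Let $u_0$ be the centre of $D$. For $0<\lambda<1$ take a continuous probability density $\chi_\lambda$ supported in $\{|z|<(1-\lambda)/2\}$, and put
$$f_\lambda(z)=\lambda^{d-\alpha}(f*\chi_\lambda)(u_0+\lambda(z-u_0)).$$
By homogeneity, $\mathcal Kf_\lambda(u)=((\mathcal Kf)*\chi_\lambda)(u_0+\lambda(u-u_0))$. So $\mathcal Kf_\lambda\ge t_0$ on $D$, and $\mathcal Kf_\lambda\to\mathcal Kf$ in $L^2(D)$ as $\lambda\uparrow1$. Also $\|f_\lambda\|^2\le\lambda^{d-2\alpha}\|f\|^2$.

Multiply $f_\lambda$ by a continuous cutoff with values in $[0,1]$, chosen so wide that $\mathcal Kf_\lambda$ changes by at most $\delta$ on $D$. This is possible by the Cauchy–Schwarz inequality. Add $7\delta g_0$ and call the result $g$. On $D$,
$$\theta(\mathcal Kg-5\delta)\le\theta(\mathcal Kf_\lambda+\delta)\le\theta(t_0+\delta)<\infty.$$
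The middle term is at most $\theta(\mathcal Kf)$ outside a set whose measure tends to zero as $\lambda\uparrow1$. Choose first $\delta$ small and then $\lambda$ close to $1$.

(b) Pass to a subsequence that realizes the lower limit, along which $g_j\to g$ weakly and $\mathcal Kg_j\to\mathcal Kg$ in $L^2(D)$ and a.e. Monotonicity and right continuity give $\liminf\theta_j(t_j)\ge\theta(t)$ whenever $t_j\to t$. Fatou's lemma proves the first claim, and hence $\liminf J(\theta_j)\ge J(\theta)$.

For $g$ as in (a), the functions $\theta_j(\mathcal Kg)$ are eventually uniformly bounded on $D$, and their upper limit is at most $\theta(\mathcal Kg-5\delta)$. This gives $\limsup J(\theta_j)\le J(\theta)$. ∎

Until the end of Lemma 5 we fix heights $h=h_n$ with
$$h\to\infty,\qquad h=O(n^{(d-\alpha)/2}),\qquad\text{and }h=n^{o(1)}\text{ in case (ii)}.\tag{2.10}$$
Set
$$\sigma=hn^{\alpha-d},\qquad v=n^{2\alpha-d}h^2,\qquad M=\sigma^{-2/d},\qquad L=\lfloor M/\log M\rfloor.$$
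Then $v=n^d\sigma^2=n^\alpha h\sigma=(n/M)^d$. Each of $v$, $M$, $1/\sigma$ grows at least like a positive power of $n$. We assume that, for some wall $\theta$ with $J(\theta)<\infty$,
$$\theta_n(t):=M^d\Theta(th)\to\theta(t)\quad\text{at all continuity points of }\theta.\tag{2.11}$$
Here $n$ may run along a subsequence.

We next truncate the noise. Let $\omega_y=\min\{1,(2n/|y|)^\alpha\}$. Uniformly in $x\in\Lambda_n$ and $y\in\mathbb Z^d$,
$$\sum_z\omega_z^2\le Cn^d,\qquad\sum_z|a_{x-z}|\omega_z\le Cn^{d-\alpha},\qquad\sum_{z\in\Lambda_n}|a_{z-y}|\le Cn^{d-\alpha}\omega_y.\tag{2.12}$$
Choose $\varepsilon=\varepsilon_n\to0$ so slowly that $b=\varepsilon/\sigma$ satisfies $b\ge\sigma^{-1/2}$ and $E[Z^2;|Z|>b]\le\varepsilon^4$. Call the site $y$ *large* if $|Z_y|>b/\omega_y$. Then
$$P(y\text{ is large})\le\varepsilon^2\sigma^2\omega_y^2,\qquad E[|Z_y|;\,y\text{ is large}]\le\varepsilon^3\sigma\omega_y.\tag{2.13}$$
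In particular, the expected number of large sites is $o(v)$.

Let $Z_y'=Z_y$ if $y$ is not large. Otherwise let $Z_y'$ be an independent sample from the law of $Z$ given $|Z|\le b/\omega_y$. The family $(Z_y')$ is independent of the set of large sites. Put $\xi_y=Z_y'-EZ_y'$. For large $n$ we have $|EZ_y'|\le2\varepsilon^3\sigma\omega_y$ and $\sigma\omega_y|\xi_y|\le2\varepsilon$. Also $E\xi_y^2\to1$ uniformly in $y$. Define
$$Y_x=\sum_{|x-y|\le L}a_{x-y}\xi_y,\qquad W_x=\sum_{|x-y|>L}a_{x-y}\xi_y.$$
By (2.12),
$$X_x=Y_x+W_x+\sum_ya_{x-y}(Z_y-Z_y')+o(h),\tag{2.14}$$
with a deterministic error that is uniform on $\Lambda_n$.

An *$s$-box* is a box in $\Lambda_n$ all of whose sides are $(s+o(1))M$. For such a box $B$, (3.1) gives
$$E\max_{x\in B}|W_x|\le C\big(M^dL^{-2\alpha}\log M\big)^{1/2}\to0.\tag{2.15}$$
The same bound holds with $Z_y$ in place of $\xi_y$.

A family $\tau=(\tau_y)$ is *admissible* if $|\tau_y|\le C_0\sigma\omega_y$ for a fixed $C_0$. Define the tilted measure $Q_\tau$ by
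$$\frac{dQ_\tau}{dP}=\exp\Big\{\sum_y\tau_y\xi_y-\Phi(\tau)\Big\},\qquad\Phi(\tau)=\sum_y\log Ee^{\tau_y\xi_y}.$$
The $\xi_y$ remain independent under $Q_\tau$. Since $|\tau_y\xi_y|\le2C_0\varepsilon$, Taylor's formula gives, uniformly in $y$ and $\tau$,
$$\log Ee^{\tau_y\xi_y}=(\tfrac12+o(1))\tau_y^2,\qquad E_{Q_\tau}\xi_y=(1+o(1))\tau_y,\qquad E_{Q_\tau}\xi_y^2\le2.\tag{2.16}$$

The following lemma identifies the law of the minimum of $Y$ over a box, and shows that it is the same under all admissible tilts.

**Lemma 2.** *Let $t$ be a continuity point of $\theta$, and let $s>0$. For every sequence of $s$-boxes $B$ and admissible families $\tau$,*
$$Q_\tau\big(Y_x\ge-th\text{ for all }x\in B\big)\to e^{-s^d\theta(t)}.$$

*Proof.* Call a set *good* if $Y\ge-th$ on it. Let $B^\circ$ be $B$ with a layer of width $L$ removed from each face. Whether $B^\circ$ is good depends only on $(\xi_y)_{y\in B}$.

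First let $\tau=0$. On $\Lambda_n$, the field $Y$ is the restriction of a stationary field with range of dependence $2L$. We claim that for $s$-boxes $B'\subset B$,
$$P(B'\text{ is good},\ B\text{ is not})\to0.\tag{2.17}$$
Indeed, $B$ is obtained from $B'$ by attaching, one at a time, $2d$ slabs of thickness $o(M)$. At each step the current box contains $j\to\infty$ translates of the new slab, at distance more than $2L$ from it and from each other. Let $q$ be the probability that the slab is not good. The probability that the current box is good and the slab is not is at most $q(1-q)^j\le1/j$. This proves (2.17).

Thus any two $s$-boxes are good with the same probability up to $o(1)$. Cutting $B$ into $k^d$ $(s/k)$-boxes $B_i$, we also get
$$P(B\text{ is good})=\prod_iP(B_i^\circ\text{ is good})+o(1).\tag{2.18}$$
Take any subsequence along which the probability for $1$-boxes has a limit $e^{-\lambda}$, $\lambda\in[0,\infty]$. By (2.18), the limit for $s$-boxes is $e^{-s^d\lambda}$ when $s$ is rational, and by monotonicity for all $s$.

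By (2.13), with probability tending to one there is no large site within distance $L$ of $B$. Together with (2.15) for the variables $Z_y$, this shows that $\max_B|X-Y|/h\to0$ in probability. Fix $\eta>0$. If $s^d\lambda<1$, it follows that eventually $m((t+\eta)h)\ge\lfloor sM\rfloor$. If $s^d\lambda>1$, then eventually $m((t-\eta)h)<sM$. Therefore
$$\limsup\theta_n(t+\eta)\le\lambda\le\liminf\theta_n(t-\eta).$$
Letting $\eta\downarrow0$ gives $\lambda=\theta(t)$.

Now let $\tau$ be admissible. For a set $U$ of $O(M^d)$ sites, let $\mathcal L_U$ be the density of $Q_\tau$ on the $\sigma$-field generated by $(\xi_y)_{y\in U}$. Put $\kappa=\sum_{y\in U}\tau_y^2\le C_0^2|U|/M^d$. By (2.16),
$$E\mathcal L_U^r=e^{r(r-1)\kappa/2}+o(1),\qquad r=2,3,4.$$
By the Cauchy–Schwarz inequality, events in this $\sigma$-field with vanishing $P$-probability have vanishing $Q_\tau$-probability. This settles the case $\theta(t)=\infty$, and shows that (2.18) also holds under $Q_\tau$.

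Suppose $\theta(t)<\infty$. For $U=B_i$,
$$E(\mathcal L_U-1)^4=e^{6\kappa}-4e^{3\kappa}+6e^\kappa-3+o(1)\le Ck^{-2d}+o(1).$$
Also $P(B_i^\circ\text{ is not good})\le Ck^{-d}+o(1)$. Hölder's inequality yields
$$|Q_\tau(B_i^\circ\text{ is good})-P(B_i^\circ\text{ is good})|\le Ck^{-d/2}k^{-3d/4}+o(1).$$
So the products in (2.18) under $P$ and under $Q_\tau$ differ by at most $Ck^{-d/4}+o(1)$. Let $k\to\infty$. ∎

The *$s$-partition* of $\Lambda_n$ is obtained by cutting $(0,n]^d$ into $N^d$ congruent half-open cubes, where $N=\lfloor n/(sM)\rfloor$. It consists of $N^d\sim v/s^d$ $s$-boxes.

A *step function* is a function $\psi$ on $D$ that is constant on the cubes of a fixed regular grid, and whose values are continuity points of $\theta$. Put $\psi_B=\min_{x\in B}\psi(x/n)$. On all but $o(v)$ boxes of the partition, $\psi(x/n)$ is identically $\psi_B$. Let
$$G_\psi=\{Y_x\ge-h\psi(x/n)\text{ for all }x\in\Lambda_n\}.$$
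If $\theta(\psi)$ is bounded, Lemma 2 and independence over the boxes $B^\circ$ give
$$Q_\tau(G_\psi)\le\exp\Big\{-v\int_D\theta(\psi)+o(v)\Big\},\tag{2.19}$$
uniformly over admissible $\tau$ with a given $C_0$.

We can now bound the persistence probability from below. Assumption (2.2) is not needed for this.

**Lemma 3.** $\liminf v^{-1}\log P(A_n)\ge-J(\theta)$.

*Proof.* Take $g,\delta$ from Lemma 1(a), and a step function $\psi$ with $\mathcal Kg-5\delta\le\psi\le\mathcal Kg-4\delta$. Let $\tau_y=\sigma g(y/n)$ and $Q=Q_\tau$. By (2.1), (2.16) and convergence of Riemann sums,
$$E_QW_x=h\,\mathcal Kg(x/n)+o(h)\quad\text{uniformly on }\Lambda_n.$$

Let $\rho\in(0,1)$ be a small constant. Put $L_j=2^jL$ and $r_j=L_j/n$, and let $j_*$ be the last index with $r_j\le\rho$. Write
$$W_x-E_QW_x=\sum_{j=1}^{j_*}W_x^j+W_x^\infty,$$
where $W_x^j$ collects the sites with $L_{j-1}<|x-y|\le L_j$, and $W_x^\infty$ those with $|x-y|>L_{j_*}$.

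Under $Q$, the variance of $W_x^j$ is at most $CL_j^{d-2\alpha}$, and its summands are bounded by $CL_j^{-\alpha}/\sigma$. Let
$$E_{x,j}=\{|W_x^j|>hr_j^{(d-\alpha)/2}\},\qquad\nu=(d+\alpha)/2<d.$$
By (3.3),
$$Q(E_{x,j})\le2\exp\{-cv\min(r_j^\alpha,r_j^\nu)\}=2\exp\{-cvr_j^\nu\}.\tag{2.20}$$
Note that $vr_j^\nu\ge cv^{1-\nu/d}(\log M)^{-\nu}$, which exceeds a positive power of $n$. Let $H$ be the event that no $E_{x,j}$, $x\in\Lambda_n$, $1\le j\le j_*$, occurs. We claim that, for small enough $\rho$,
$$Q(G_\psi\cap H)\ge\exp\Big\{-v\int_D\theta(\psi)-o(v)\Big\}.\tag{2.21}$$

Fix $\eta'\in(0,1)$ and a small $s\in(0,1)$. We apply the local lemma (3.4) to two families of events:

- the events $E_{x,j}$, each with weight $n^{-d-1}$;
- the events $E_B=\{\min_BY<-h\psi_B\}$, for $B$ in the $s$-partition, with weights $s^d(\theta(\psi_B)+\eta')$.

The first family has $O(n^d\log n)$ members, so it contributes a factor $1-o(1)$ to every product in (3.4).

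An event $E_B$ has at most $3^d$ neighbours in the second family. By Lemma 2, $Q(E_B)\le s^d\theta(\psi_B)+o(1)$. As $\theta(\psi)$ is bounded, the hypothesis in (3.4) holds for $E_B$ when $s$ is small and $n$ is large.

An event $E_{x,j}$ has at most $C(1+L_j/(sM))^d$ neighbours in the second family. Since $(L_j/M)^d=vr_j^d$, they contribute a factor of at least $\exp\{-C(1+vr_j^d)\}$, with $C$ independent of $s,\eta',\rho$. Choose $\rho$ with $C\rho^{d-\nu}\le c/2$, where $c$ is the constant in (2.20). Then the hypothesis in (3.4) holds for $E_{x,j}$ when $n$ is large.

It follows that
$$\liminf v^{-1}\log Q(G_\psi\cap H)\ge s^{-d}\int_D\log\big(1-s^d(\theta(\psi)+\eta')\big).$$
Letting $s\downarrow0$ and then $\eta'\downarrow0$ proves (2.21). We also take $\rho$ so small that $\sum_{j\le j_*}r_j^{(d-\alpha)/2}\le\delta$.

It remains to control $W^\infty$ and the likelihood ratio on $G_\psi$. Let $\tau'$ be admissible, and put $S=\sum_y\tau_y'(\xi_y-E_Q\xi_y)$. For $0<\lambda\le1$, (3.2) and (2.19) give
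$$
\begin{aligned}
Q(G_\psi,\ S>\delta v)&\le e^{-\lambda\delta v}\,E_Qe^{\lambda S}\;Q_{\tau+\lambda\tau'}(G_\psi)\\
&\le\exp\Big\{-v\Big(\lambda\delta-C\lambda^2+\int_D\theta(\psi)-o(1)\Big)\Big\}.
\end{aligned}
$$
For small $\lambda$, this is smaller than the bound (2.21) by a factor $e^{-cv}$. We apply it with $\tau'=\tau$, and with $S=-(v/h)W_x^\infty$ for each $x\in\Lambda_n$. The latter families are admissible, uniformly in $x$, because $v/h=n^\alpha\sigma$ and $L_{j_*}>\rho n/2$.

Remove these $n^d+1$ events from $G_\psi\cap H$. The remaining event $G'$ still satisfies the bound (2.21). On $G'$,
$$\log\frac{dQ}{dP}\le v\big(\tfrac12\|g\|^2+\delta+o(1)\big),\qquad\min_{\Lambda_n}(Y+W)\ge(2\delta-o(1))h.$$
Under $P$, the event that there are no large sites is independent of $G'$ and has probability $e^{-o(v)}$. By (2.14), for large $n$ its intersection with $G'$ is contained in $A_n$. Hence
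$$\liminf v^{-1}\log P(A_n)\ge-\tfrac12\|g\|^2-\delta-\int_D\theta(\psi)\ge-J(\theta)-2\eta.\qquad∎$$

For the upper bound we show that $W$ is governed by finitely many averages of the noise. Cut $(-k,k]^d$ into half-open cubes of side $1/k$, and let $\mathcal H_k\subset L^2(\mathbb R^d)$ be the span of their indicators. Define a random $\hat g\in\mathcal H_k$ whose value on a cube $U$ is $k^d(\sigma n^d)^{-1}\sum_{y\in nU}\xi_y$.

Let $K_k(u,z)$ be the average of $K(u-\cdot)$ over the cube containing $z$, and put $K_k(u,z)=0$ for $z\notin(-k,k]^d$. For $g\in\mathcal H_k$,
$$v\langle g,\hat g\rangle=\sum_y\sigma g(y/n)\xi_y,\qquad h\,\mathcal K\hat g(u)=n^{-\alpha}\sum_yK_k(u,y/n)\xi_y.\tag{2.22}$$
With $B$ ranging over the $1$-partition, set
$$T=N^{-d}\sum_B\max_{x\in B}|W_x-h\,\mathcal K\hat g(x/n)|+n^{-d}\sum_{x\in\Lambda_n}|Y_x|,$$
$$S^*=\sum_y\omega_yZ_y^*\,\mathbf 1(Z_y^*>b/\omega_y).$$

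**Lemma 4.** *Let $R>1$ and $\delta=R^{-2}$. There is $k$ such that the event*
$$\Omega_n=\big\{T\le\delta^2h,\quad S^*\le\delta^2n^\alpha h,\quad\#\{\text{large sites}\}\le\delta v,\quad\|\hat g\|\le3\sqrt R\big\}$$
*satisfies $P(\Omega_n^c)\le e^{-Rv}$ for large $n$.*

*Proof.* Let $\bar a_{B,y}=\max_{x\in B}|a_{x-y}|\mathbf 1(|x-y|>L)$, and consider the sum $N^{-d}\sum_B\bar a_{B,y}$. The $O(1)$ boxes within distance $M$ of $y$ contribute at most
$$Cv^{-1}L^{-\alpha}\le Cn^{-\alpha}v^{\alpha/d-1}(\log M)^\alpha=o(n^{-\alpha}).$$
On any other box, $\bar a_{B,y}$ is at most a constant times the average of $|x-y|^{-\alpha}$ over $B$. Thus the boxes within distance $rn$ of $y$ contribute at most $n^{-\alpha}(Cr^{d-\alpha}+o(1))$, and
$$N^{-d}\sum_B\bar a_{B,y}\le Cn^{-\alpha}\omega_y.\tag{2.23}$$

By (2.22), $T$ is Lipschitz in $\xi_y$ with constant
$$
\begin{aligned}
w_y={}&N^{-d}\sum_B\max_{x\in B}\big|a_{x-y}\mathbf 1(|x-y|>L)-n^{-\alpha}K_k(x/n,y/n)\big|\\
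&+Cn^{-d}L^{d-\alpha}\mathbf 1(|y|\le2n).
\end{aligned}
$$
Fix $k$ and $r\in(0,1/2)$. If $B$ is at distance more than $rn$ from $y$, then
$$n^\alpha a_{x-y}-K_k(x/n,y/n)=K(u-y/n)-K_k(u,y/n)+o(\omega_y),$$
uniformly for $x\in B$ and $u$ in the corresponding cube of $D$. Closer boxes exist only if $\omega_y=1$. They contribute at most $Cr^{d-\alpha}+C_kr^d+o(1)$ to $n^\alpha w_y$. Letting $r\downarrow0$ gives, uniformly in $y$,
$$n^\alpha w_y\le\Delta_k(y/n)+o(\omega_y),\qquad\Delta_k(z):=\int_D|K(u-z)-K_k(u,z)|\,du.$$

The map $z\mapsto K(\cdot-z)$ is continuous into $L^1(D)$, with norm at most $C\min(1,|z|^{-\alpha})$. Hence $\Delta_k$ obeys a bound of the same form, uniformly in $k$, and $\sup\Delta_k\to0$ as $k\to\infty$. Consequently, for large $n$,
$$w_y\le Cn^{-\alpha}\omega_y,\qquad\sum_yw_y^2\le(e_k+o(1))n^{d-2\alpha},$$
where $e_k\to0$.

We have $ET=o(h)$, by (2.15) and the bounds $E|Y_x|\le C$ and $E\|\hat g\|^2\le C_k/v$. Apply (3.2) with $\lambda=qv/h=qn^\alpha\sigma$, where $q=3R/\delta^2$. This is allowed because $\lambda w_y|\xi_y|\le Cq\varepsilon\to0$. We obtain
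$$P(T>\delta^2h)\le\exp\{-v(3R-q^2e_k-o(1))\}.$$
Choose $k$ with $q^2e_k\le R$.

Next, $(S^*)^p\le\sum_y(Z_y^*)^p\mathbf 1(Z_y^*>b/\omega_y)$ because $p\le1$. Since $b$ grows at least like a power of $n$, (2.2) gives
$$Ee^{c_0(S^*)^p/2}\le\exp\Big\{C\sum_ye^{-c_0(b/\omega_y)^p/2}\Big\}\to1.$$
By (2.10), $(n^\alpha h)^p/v\to\infty$ in both cases (i) and (ii). So $v^{-1}\log P(S^*>\delta^2n^\alpha h)\to-\infty$.

The number of large sites is a sum of independent indicators with mean $o(v)$. It exceeds $\delta v$ with probability at most $(o(1))^{\delta v}$.

Finally, (2.16) and (2.22) give $Ee^{v\langle g,\hat g\rangle}=e^{v(\|g\|^2/2+o(1))}$ for fixed $g\in\mathcal H_k$. If $\|\hat g\|>3\sqrt R$, then $\langle f,\hat g\rangle>3\sqrt R/2$ for some $f$ in a fixed finite $1/2$-net of the unit sphere of $\mathcal H_k$. This has probability at most $e^{-v(9R/8-o(1))}$. ∎

The last lemma is the upper bound, in a form that also yields the limit shape. Put $\theta^R(t)=\min\{R,\theta(t+5R^{-2})\}$.

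**Lemma 5.** *For large $R$, with $k$ and $\Omega_n$ as in Lemma 4, and for every $\mathcal C\subset L^2(\mathbb R^d)$ that is closed,*
$$\limsup v^{-1}\log P\big(A_n\cap\Omega_n\cap\{\hat g\in\mathcal C\}\big)\le-\inf_{\mathcal C}F_{\theta^R}+C/R,$$
*where $C$ does not depend on $R$.*

*Proof.* For either definition of $Z^*$,
$$a_{x-y}(Z_y-Z_y')\le2|a_{x-y}|\,Z_y^*\,\mathbf 1(Z_y^*>b/\omega_y).$$
Call a box $B$ of the $1$-partition *exceptional* if one of the following holds:

- it lies within distance $L$ of a large site;
- $\max_{x\in B}|W_x-h\,\mathcal K\hat g(x/n)|>\delta h$;
- $2\sum_y\bar a_{B,y}Z_y^*\mathbf 1(Z_y^*>b/\omega_y)>\delta h$.

By (2.23) and Markov's inequality, on $\Omega_n$ there are at most $C\delta v$ exceptional boxes. By (2.14), on $A_n$ and for large $n$, every other box satisfies
$$Y_x\ge-h(\mathcal K\hat g(x/n)+3\delta),\qquad x\in B.$$

The set $\{g\in\mathcal C\cap\mathcal H_k:\|g\|\le3\sqrt R\}$ is compact. It therefore has a finite subset such that, whenever $\hat g$ lies in the set, some $g$ in the subset satisfies
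$$\mathcal K\hat g\le\mathcal Kg+\delta\ \text{ on }D,\qquad\langle g,\hat g\rangle\ge\|g\|^2-\delta.$$
For each such $g$ choose a step function with $\mathcal Kg+4\delta\le\psi\le\mathcal Kg+5\delta$.

On the event in the lemma, there are then such a $g$ and a family $\mathcal I$, containing all but $C\delta v$ boxes, for which
$$\langle g,\hat g\rangle\ge\|g\|^2-\delta,\qquad\min_{B^\circ}Y\ge-h\psi_B\quad\text{for all }B\in\mathcal I.\tag{2.24}$$
Fix $g$ and $\mathcal I$, and let $\tau_y=\sigma g(y/n)$. By (2.16) and (2.22), on the event (2.24),
$$dP/dQ_\tau\le\exp\{-v(\tfrac12\|g\|^2-\delta-o(1))\}.$$
By Lemma 2 and independence, the $Q_\tau$-probability of (2.24) is at most
$$\exp\Big\{-v\Big(\int_D\min(R,\theta(\psi))-C\delta R-o(1)\Big)\Big\}.$$
Here $\min(R,\theta(\psi))\ge\theta^R(\mathcal Kg)$. There are at most $\exp\{C\delta\log(1/\delta)v\}$ choices of $\mathcal I$. Since $\delta=R^{-2}$, a union bound completes the proof. ∎

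We now assemble the lemmas.

*Proof of Theorem 2.1.* Take $\mathcal C=L^2(\mathbb R^d)$ in Lemma 5 and use Lemma 4. By Lemma 1(b), $J(\theta^R)\to J(\theta)$ as $R\to\infty$. Together with Lemma 3, this shows that (2.10) and (2.11) imply
$$-v^{-1}\log P(A_n)\to J(\theta).\tag{2.25}$$

Define $h$ by $n^{2\alpha-d}h^2=V_n$. We check (2.10). A union bound over $\Lambda_{m(t)+1}$ gives
$$\Theta(t)\le2^{d+1}P(X_0<-t)\quad\text{for large }t.\tag{2.26}$$
Taking $g=tg_0$ in (2.5), we get
$$V_n\le Cn^{2\alpha-d}t^2+Cn^dP(X_0<-t).$$
With $t=n^{(d-\alpha)/2}$, Chebyshev's inequality gives $h=O(n^{(d-\alpha)/2})$. If all moments of $Z$ are finite, then $P(X_0<-t)$ decays faster than any power, by (3.5). Taking $t=n^\eta$ then gives $h=O(n^\eta)$ for every $\eta>0$.

Suppose $h$ were bounded along a subsequence. Near-minimizers in (2.5) would have bounded norms, so they would satisfy $\mathcal Kg\le C$ on at least half of $D$. Since $\Theta(C)>0$, this forces $V_n\ge cn^d$, a contradiction. So $h\to\infty$. This proves (2.10) and the last two assertions of the theorem.

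Substituting $hg$ for $g$ in (2.5) shows that $J(\theta_n)=V_n/v=1$. Also $\theta_n(t)\ge M^d\Theta(0)\to\infty$ for $t\le0$. By Helly's theorem, every subsequence has a further subsequence along which $\theta_n$ converges to a wall $\theta$ at its continuity points. Lemma 1(b) gives $J(\theta)=1$, and (2.6) follows from (2.25). ∎

*Proof of Theorem 2.2.* In both cases $h=h_n$ satisfies (2.10); in case (b) we are necessarily in case (i). The function $\theta$ is a convex wall, and $F_\theta(g_0)<\infty$. A minimizer exists by Lemma 1(b), and it is unique by strict convexity. Since $F_\theta(0)=\infty$, we have $J(\theta)>0$. By (2.25), formula (2.8) will follow from (2.11). Write $X_x^l=\sum_{|x-y|\le l}a_{x-y}Z_y$.

*Case (a).* For $t>0$ we have $P(X_0<-th)=M^{-dt^\beta+o(1)}$. If $t>1$, then $\theta_n(t)\to0$ by (2.26).

If $0<t<1$, choose $t'\in(t,1)$ and $\eta>0$ with $(t')^\beta<1-\eta$, and let $l=\lfloor M^\eta\rfloor$. By (3.5), $P(|X_0-X_0^l|>1)$ decays faster than any power of $n$. Therefore
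$$P(X_0^l<-th-1)\ge M^{-d(t')^\beta+o(1)}.$$
The cube $\Lambda_L$ contains $M^{d(1-\eta)+o(1)}$ sites at which the values of $X^l$ are independent. Hence $P(\min_{\Lambda_L}X\ge-th)\to0$, and eventually $\theta_n(t)\ge(M/L)^d\to\infty$.

*Case (b).* The minimum is produced by a single noise variable, as in Davis and Resnick (1985). Let $t\to\infty$ and $m^d\sim ut^\gamma$, with $u>0$ fixed. By (3.5) with $r=\gamma$,
$$P\big(\max_{\Lambda_m}|X-X^l|>\eta t\big)\le C\eta^{-\gamma}\sum_{|y|>l}a_y^\gamma+o(1).$$
Fix $l$ so large that $\bar a$ is attained in $\{|y|\le l\}$, and fix $\eta'>0$. Consider the sites within distance $l$ of $\Lambda_m$ at which $|Z_y|>\eta't$. With probability tending to one, $Z_y$ is negative at all of them, and they are more than $2l$ away from each other and from the boundary of $\Lambda_m$. Since $\eta'$ is arbitrary,
$$\min_{\Lambda_m}X^l=\bar a\min_{\Lambda_m}Z+o_P(t).$$
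Letting $l\to\infty$ and then $\eta\downarrow0$, we obtain $P(\min_{\Lambda_m}X\ge-t)\to\exp(-uc_1\bar a^\gamma)$. Thus $\Theta(t)\sim c_1\bar a^\gamma t^{-\gamma}$, which gives (2.11).

*The limit shape.* Fix $\eta>0$ and let $\mathcal C=\{g:\int_D|\mathcal Kg-\mathcal Kg_*|\ge\eta\}$. By Lemma 1(b) and uniqueness of $g_*$,
$$\liminf_{R\to\infty}\inf_{\mathcal C}F_{\theta^R}>J(\theta).$$
Lemmas 3, 4 and 5 therefore give $P(\Omega_n,\ \hat g\notin\mathcal C\mid A_n)\to1$ for every large $R$. On $\Omega_n$, (2.12) and (2.14) yield
$$\int_D\big|h^{-1}X_{\lceil nu\rceil}-\mathcal K\hat g(u)\big|\,du\le2\delta^2+\frac{C}{n^\alpha h}\sum_{y\text{ large}}\omega_y|Z_y|+o(1).$$
If $Z^*=|Z|$, the sum equals $S^*\le\delta^2n^\alpha h$. If all $a_y\ge0$, it equals $S^*+S^-$, where
$$S^-=\sum_y\omega_y|Z_y|\mathbf 1(Z_y<-b/\omega_y).$$
In this case $S^-$ is a decreasing function of the noise, and $A_n$ is an increasing event. Harris' inequality and (2.13) give
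$$E(S^-\mid A_n)\le ES^-\le C\varepsilon^3\sigma n^d=o(n^\alpha h).$$
Since $R$ can be taken arbitrarily large and $\eta$ arbitrarily small, (2.9) follows. ∎

## 3. Some auxiliary facts

This section records the standard results used above. The inequalities for sums extend to series converging in $L^2$ by passing to the limit.

Nemirovski's inequality states that independent centred random vectors $U_i$ in $\mathbb R^m$ satisfy
$$E\Big|\sum_iU_i\Big|^2\le C\log(2m)\sum_iE|U_i|^2,\tag{3.1}$$
where $|\cdot|$ is the maximum norm and $C$ is absolute; see Dümbgen et al. (2010).

Let $T$ be an integrable function of independent centred variables $\xi_i$, Lipschitz in $\xi_i$ with constant $w_i$. If $\lambda>0$ and $\lambda w_i|\xi_i|\le1/2$ for all $i$, then
$$Ee^{\lambda(T-ET)}\le\exp\Big\{\lambda^2\sum_iw_i^2E\xi_i^2\Big\}.\tag{3.2}$$
Indeed, given the earlier variables, the $i$th martingale difference of $T$ is a centred $w_i$-Lipschitz function of $\xi_i$. It is bounded by $1/\lambda$, and its conditional variance is at most $w_i^2E\xi_i^2$. The bound $e^x\le1+x+x^2$ for $|x|\le1$ now gives (3.2).

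A consequence is Bernstein's inequality. If $S$ is a sum of independent centred variables bounded by $b_0$, then
$$P(|S|>u)\le2\exp\{-c\min(u^2/\operatorname{Var}S,\ u/b_0)\}.\tag{3.3}$$

We use the Lovász local lemma as in Alon and Spencer (2008), Lemma 5.1.1. Let each of finitely many events $E_i$ be determined by a subset of a family of independent variables. Write $i\sim j$ if $i\ne j$ and the two subsets meet. For weights $x_i\in[0,1)$,
$$P(E_i)\le x_i\prod_{j\sim i}(1-x_j)\ \text{ for all }i\quad\Longrightarrow\quad P\Big(\bigcap_iE_i^c\Big)\ge\prod_i(1-x_i).\tag{3.4}$$

The Fuk–Nagaev inequality (Petrov (1995), Chapter 2) gives, for independent centred real $U_i$ and all $u,r>0$,
$$P\Big(\Big|\sum_iU_i\Big|>u\Big)\le\sum_iP(|U_i|\ge u/r)+2\Big(\frac{er\sum_iEU_i^2}{u^2}\Big)^r.\tag{3.5}$$

Kasahara's Tauberian theorem (Bingham, Goldie and Teugels (1987), Section 4.12) says that, for $\rho>1$, $I>0$ and a random variable $U$, as $t,h\to\infty$,
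$$\log Ee^{tU}\sim It^\rho\quad\Longleftrightarrow\quad-\log P(U>h)\sim(\rho-1)I\Big(\frac h{\rho I}\Big)^{\rho/(\rho-1)}.\tag{3.6}$$

Finally, for $1/2<\alpha<1$, $t>0$ and $0\le u\le1$,
$$
\begin{aligned}
\int_0^\infty z^{-\alpha}(z+t)^{-\alpha}\,dz&=\frac{\Gamma(1-\alpha)\Gamma(2\alpha-1)}{\Gamma(\alpha)}\,t^{1-2\alpha},\\
\int_0^1|u-z|^{1-2\alpha}(z(1-z))^{\alpha-1}\,dz&=\Gamma(\alpha)\Gamma(1-\alpha).
\end{aligned}\tag{3.7}
$$
The first identity is a Beta integral. The second describes the Riesz equilibrium measure of an interval; see Pólya and Szegő (1931).
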